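# Radial and angular-momentum Regge slopes: an exact inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masjuan, Ruiz Arriola and Broniowski found from a fit that the radial Regge slopes of light mesons exceed the angular-momentum slopes. Recent fits dispute this. We prove the inequality, separately at every level, in the relativistic quark model defined by the spinless Salpeter equation. For the potential $\sigma r$ and arbitrary quark masses, the slopes differ by at least $(4\sqrt6-8)\sigma\simeq1.80\,\sigma$ everywhere in the Regge plane. No uniform bound above $8(\sqrt2-1)\sigma\simeq3.31\,\sigma$ is possible. The level ordering extends to confining potentials with $rV'(r)$ nondecreasing, and we prove a converse. The results also cover the kaon sector.

---

In Ref. [1] the light mesons were arranged on linear radial trajectories, and in Ref. [2] the radial slope $\mu^2$ was proposed to equal the angular-momentum slope $\beta^2$. The joint fit of Ref. [3] gave instead $\mu^2=1.38(4)$ GeV$^2$ and $\beta^2=1.12(4)$ GeV$^2$, which differ by 4.5 standard deviations. The strength of the evidence depends on the selection of states [4]. The latest analyses [5,6] favor equal slopes and attribute the observed difference mainly to the $S$ waves.

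On the theoretical side, it was proved in Ref. [7] that for the Schrödinger equation a radial excitation costs more than an orbital one when the potential has positive Laplacian. Related theorems exist for the Klein–Gordon equation [8]. These proofs use radial differential equations and do not apply to a square-root kinetic energy. For that case, with massless quarks, Ref. [9] found unequal slopes numerically and semiclassically for a linear potential, and argued from classical orbits against a principal quantum number. To our knowledge, no bound valid for all quantum levels has been proved. We give one here.

Consider

$$H=T(p)+V(r),\qquad T(p)=\sqrt{p^2+m_1^2}+\sqrt{p^2+m_2^2},\qquad m_1,m_2\ge0. \tag{1}$$

Throughout, $V\in C^1(0,\infty)$, $V(r)\to\infty$ as $r\to\infty$, and $0\le rV'(r)\le C(1+r)$. We take the Friedrichs extension from Schwartz functions. It is bounded below by Kato's inequality $1/r\le\pi|p|/2$, and its spectrum is discrete.

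Let $M(n,l)$, $n=0,1,\dots$, be the eigenvalues in the partial wave $l$, in increasing order with multiplicity. Along a trajectory $J-l$ is fixed, so the local slopes are

$$\mu^2(n,l)=M^2(n+1,l)-M^2(n,l),\qquad \beta^2(n,l)=M^2(n,l+1)-M^2(n,l).$$

**Theorem 1.** *Suppose that $V(0)=0$, $V'\le\sigma_+$, and $rV'(r)-\sigma_-r$ is nondecreasing, where $\sigma_->0$. Then for all $m_1,m_2,n,l$,*

$$\mu^2(n,l)-\beta^2(n,l)\ \ge\ \Delta_0\equiv8\Big(\sqrt{\sigma_+^2+\sigma_-^2/2}-\sigma_+\Big)>0. \tag{2}$$

*For $V=\sigma r$ one has $\Delta_0=(4\sqrt6-8)\sigma$.*

Adding a constant $V_0$ to the potential multiplies the bound by $\bar M/(\bar M-V_0)$, where $\bar M>0$ is the mean of $M(n+1,l)$ and $M(n,l+1)$.

**Theorem 2.** *If $rV'(r)$ is nondecreasing, then $M(n,l)\le M(n,l+1)\le M(n+1,l)$ for all $m_1,m_2,n,l$.*

**Theorem 3.** *Let $m_1=m_2=0$, $V\in C^2(0,\infty)$ and $(r^2V')'>0$.*

*(a) If $(rV')'<0$ at some point, then for every sufficiently large $l$ there is a $\lambda>0$ such that the potential $\lambda V$ gives $M(1,l)<M(0,l+1)$.*

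*(b) For $V=\sigma r$, $\ \limsup_{l\to\infty}[\mu^2(0,l)-\beta^2(0,l)]\le8(\sqrt2-1)\sigma$.*

Thus, among potentials with positive Laplacian, the hypothesis of Theorem 2 is necessary and sufficient for the ordering to hold at all masses and couplings. For the linear potential, the constant in Eq. (2) is within a factor 1.85 of the best one, which we do not determine.

Theorem 2 includes $\ln r$ and $r^\alpha$ with $0<\alpha\le1$. Up to an additive constant, Theorem 1 includes the softened Cornell potential $\sigma r-\kappa/(r+r_c)$ for $0\le\kappa<27\sigma r_c^2$, with $\sigma_+=\sigma+\kappa/r_c^2$ and $\sigma_-=\sigma-\kappa/(27r_c^2)$. The theorems concern the Hamiltonian (1) and not QCD itself. They do not cover an unsoftened Coulomb term, spin forces, the inertia of the string, or decays.

The proofs rest on an identity for an antisymmetrized product of two eigenfunctions. Doubling the variables to obtain a positive commutator is an idea from interaction Morawetz estimates [10]. Integral identities were used to exclude degeneracies of a nonlocal operator in Ref. [11].

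**Regularization.** Assume that $rV'$ is nondecreasing, that is, $V$ is convex in $\ln r$. Let $h$ be a smooth even probability density supported in $[-1,1]$. For $0<\epsilon\le1$ put $R=\sqrt{r^2+\epsilon^2}$, $e_i(p)=\sqrt{p^2+(m_i+\epsilon)^2}$, and

$$T_\epsilon=e_1+e_2+\epsilon p^2,\qquad V_\epsilon=\int h(t)\,V(e^{\epsilon t}R)\,dt+\epsilon r^2,\qquad H_\epsilon=T_\epsilon+V_\epsilon .$$

Since $\ln R$ is increasing and convex in $\ln r$, the function $rV_\epsilon'$ is nonnegative and nondecreasing.

Apart from their quadratic terms, $T_\epsilon$ and $V_\epsilon$ are smooth functions on $\mathbb R^3$ whose derivatives of positive order are all bounded. These parts therefore map the domain of $(p^2+r^2)^{(j+1)/2}$ into that of $(p^2+r^2)^{j/2}$ for every integer $j\ge0$. Hence $H_\epsilon$ is self-adjoint on the oscillator domain. Iterating the eigenvalue equation shows that its eigenfunctions are Schwartz functions.

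Jensen's inequality gives $H_\epsilon\ge H+\epsilon(p^2+r^2)$, and the quadratic forms converge on Schwartz functions as $\epsilon\to0$. By the min–max principle, $M_\epsilon(n,l)\to M(n,l)$. The variational principle for sums of eigenvalues then gives, in the eigenstate $(n,l)$ of $H_\epsilon$,

$$\epsilon\langle p^2+r^2\rangle\le\sum_{j\le n}\,[M_\epsilon(j,l)-M(j,l)]\longrightarrow0. \tag{3}$$

From here through Lemma 3, $T$ and $V$ denote $T_\epsilon$ and $V_\epsilon$, extended evenly to $\mathbb R$.

**Two partial waves on one line.** Let $k=l+1$ and $\Pi f(x)=f(-x)$. On $|x|^k\mathcal S(\mathbb R)\subset L^2(\mathbb R)$ define the Dunkl momentum

$$P=-i\Big(\frac d{dx}-\frac kx\,\Pi\Big).$$

We use the following facts [12]. The Dunkl transform is unitary, preserves $|x|^k\mathcal S(\mathbb R)$, commutes with $\Pi$, and takes $(P,x)$ to $(p,-P_p)$. On even and odd functions it is, up to a phase, the Hankel transform of order $l+\frac12$ and $l+\frac32$, respectively.

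Consequently, the even and odd parts of $\mathcal H=T(P)+V(x)$ are the partial waves $l$ and $l+1$ of $H_\epsilon$. For smooth even $f$ with polynomially bounded derivatives,

$$[P,x]=-i(1+2k\Pi),\qquad [f(x),P]=if'(x),\qquad [f(P),x]=-if'(P). \tag{4}$$

Let $u$ and $v$ be any real normalized reduced radial eigenfunctions in the waves $l$ and $l+1$. Call their eigenvalues $E$ and $E'$, and let $\omega=E-E'$. The functions $f_e=u(|x|)/\sqrt2$ and $f_o=\operatorname{sgn}(x)\,v(|x|)/\sqrt2$ lie in $|x|^k\mathcal S(\mathbb R)$. Define

$$\rho_\pm=f_e(x)f_o(y)\pm f_o(x)f_e(y),\qquad \mathcal L=\mathcal H_x-\mathcal H_y,$$

$$K=P_x+P_y,\qquad \eta=x-y,\qquad \Phi=\rho_-/\eta .$$

Then $\|\rho_\pm\|^2=2$ and $\mathcal L\rho_-=\omega\rho_+$.

A Schwartz function vanishing at $x=y$ is $\eta$ times a Schwartz function. So $\Phi$ lies in $\mathcal D=|xy|^k\mathcal S(\mathbb R^2)$. All commutators below are taken on $\mathcal D$, which the operators involved preserve.

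With $p,q$ denoting the spectral variables of $P_x,P_y$, set

$$G=\frac{T'(p)+T'(q)}{p+q},\qquad Q[V]=\iint\frac{V'(x)-V'(y)}{x-y}\,\rho_-^2\,dx\,dy .$$

Since $T'$ is odd and $T''\ge2\epsilon$, we have $G\ge2\epsilon$. We regard $Q$ as a linear functional of the potential at fixed $u,v$. Scalar products are antilinear in the first argument.

**Lemma 1.** $\ Q[V]+\langle K\Phi,GK\Phi\rangle=2\omega\operatorname{Im}\langle\rho_+,K\Phi\rangle$.

*Proof.* By Eq. (4), $[K,\eta]=-2ik(\Pi_x-\Pi_y)$. This annihilates $\Phi$, because $\Phi(-x,-y)=\Phi(x,y)$. Hence $K\rho_-=\eta K\Phi$. Also $[\mathcal L,\eta]=-iGK$, so

$$\eta\mathcal L\Phi=\omega\rho_++iGK\Phi . \tag{5}$$

It follows that

$$\langle\mathcal L\Phi,K\rho_-\rangle=\omega\langle\rho_+,K\Phi\rangle-i\langle K\Phi,GK\Phi\rangle .$$

On the other hand, $[\mathcal L,K]=i\,(V'(x)-V'(y))$ gives

$$\langle\Phi,\mathcal LK\rho_-\rangle=\omega\langle K\Phi,\rho_+\rangle+iQ[V].$$

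The left-hand sides are equal. ∎

**Lemma 2.** *Let $W$ be smooth and even, with polynomially bounded derivatives. If $g(r)=rW'(r)$ is nondecreasing for $r>0$, then $Q[W]\ge0$. Moreover, $Q[R]\ge2/(\langle R\rangle_u+\langle R\rangle_v)$.*

*Proof.* Put $A=u(r)v(s)$ and $B=v(r)u(s)$. Adding the four quadrants of the $(x,y)$ plane gives

$$Q[W]=\iint_{r,s>0}\big[a\,(A^2+B^2)+2b\,AB\big]\,dr\,ds,$$

$$a=\frac{g(r)-g(s)}{r^2-s^2},\qquad b=\frac{rW'(s)-sW'(r)}{r^2-s^2}=\frac{g(s)}{rs}-\frac sr\,a .$$

The integrand is symmetric, so we may restrict to $r>s$ and double. Let $I(s)=\int_s^\infty u(r)v(r)\,dr/r$. The term with $g(s)/(rs)$ contributes $-2\int g\,(I^2)'\,ds$. Integrating by parts, with $g(0)=0$,

$$Q[W]=2\iint_{r>s}a\Big[A^2+B^2-\frac{2s}{r}AB\Big]dr\,ds+2\int_0^\infty g'I^2\,ds\ \ge\ 0 .$$

For $W=R$,

$$a\ge\frac1{R(r)+R(s)},\qquad b=\frac{r}{R(r)}\,\frac{s}{R(s)}\int_0^\infty e^{-t[R(r)+R(s)]}\,dt .$$

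Since $AB=(uv)(r)\,(uv)(s)$, the $b$ term is an integral of squares. Jensen's inequality applied to the $a$ term gives the claim. ∎

The next lemma turns Lemma 1 into a bound on $|\omega|$. Applying the Cauchy–Schwarz inequality directly fails for light quarks, because in the massless limit $G$ vanishes for $pq<0$. We remove that region by means of a second divided difference.

**Lemma 3.** *Let $F=[V(x)-V(y)]/(x-y)$ and $\tau=(\langle T\rangle_u+\langle T\rangle_v)/2$. Then*

$$Q[V]\le\tfrac12\,\omega^2\tau+\sqrt2\,|\omega|\,\|F\rho_-\| . \tag{6}$$

*Proof.* Define

$$w=\frac{T(p)-T(q)}{p+q}=(p-q)\,z,\qquad z=\epsilon+\sum_{i=1,2}\frac1{e_i(p)+e_i(q)} .$$

Let $\theta(p,q)$ be real, smooth and bounded, with bounded derivatives. Assume that it is odd both under $p\leftrightarrow q$ and under $(p,q)\to(-p,-q)$. Then $\chi=\theta\rho_+$ is antisymmetric in $x,y$ and even under their joint reflection. Thus $\Psi=\chi/\eta$ belongs to $\mathcal D$ and satisfies $(\Pi_x+\Pi_y)\Psi=0$.

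By Eq. (4), $[P_x-P_y,\eta]\Psi=-2i\Psi$. Since $z$ is even in each variable, $[z,\eta]=-i(\partial_p-\partial_q)z$. Together these give

$$[w,\eta]\Psi=-i\,(\partial_pw-\partial_qw)\Psi=-iG\Psi .$$

Taking the scalar product with $\Psi$,

$$2\operatorname{Im}\langle\Psi,w\chi\rangle=-\langle\Psi,G\Psi\rangle . \tag{7}$$

Next, $wK=\mathcal L-F\eta$, so Eq. (5) gives

$$\langle w\chi,K\Phi\rangle=\omega\langle\Psi,\rho_+\rangle+i\langle\Psi,GK\Phi\rangle-\langle\chi,F\rho_-\rangle . \tag{8}$$

Write $\rho_+=\xi+w\chi$. From Eqs. (7) and (8),

$$\operatorname{Im}\langle\rho_+,K\Phi\rangle=\operatorname{Im}\langle\xi,K\Phi-\omega\Psi\rangle-\tfrac\omega2\langle\Psi,G\Psi\rangle+\operatorname{Re}\langle\Psi,GK\Phi\rangle-\operatorname{Im}\langle\chi,F\rho_-\rangle .$$

Insert this into Lemma 1. The terms containing $G$ form a perfect square in $Z=K\Phi-\omega\Psi$:

$$\begin{aligned}Q[V]&=2\omega\operatorname{Im}\langle\xi,Z\rangle-\langle Z,GZ\rangle-2\omega\operatorname{Im}\langle\chi,F\rho_-\rangle\\ &\le\omega^2\Big\langle\rho_+,\frac{(1-\theta w)^2}{G}\,\rho_+\Big\rangle+2|\omega|\,\|\theta\rho_+\|\,\|F\rho_-\| .\end{aligned} \tag{9}$$

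By radial mollification and dominated convergence, the final inequality holds for every bounded measurable $\theta$ with the same symmetries.

To choose $\theta$, let $w_i$ and $G_i$ be defined like $w$ and $G$, with $e_i$ in place of $T$. For fixed $i$, put $m=m_i+\epsilon$, $p=m\sinh(\alpha+\delta)$ and $q=m\sinh(\alpha-\delta)$. Then $w_i=\tanh\delta$ and $e_i(p)+e_i(q)=2m\cosh\alpha\cosh\delta$. Using $\cosh(\alpha+\delta)\cosh(\alpha-\delta)\le\cosh^2\alpha\cosh^2\delta$,

$$G_i=\frac{\cosh\alpha}{m\cosh\delta\,\cosh(\alpha+\delta)\cosh(\alpha-\delta)}\ \ge\ \frac{2(1-w_i^2)}{e_i(p)+e_i(q)}\ \ge\ \frac{2(1-|w_i|)^2}{e_i(p)+e_i(q)} .$$

The three terms of $w=w_1+w_2+\epsilon(p-q)$ have the same sign. Take $\theta=|w_1+w_2|/(2w)$ for $p\ne q$. It has the required symmetries, $|\theta|\le\frac12$, and $1-\theta w=\frac12\sum_i(1-|w_i|)$. By the Cauchy–Schwarz inequality,

$$G\ge G_1+G_2\ge\frac{8(1-\theta w)^2}{T(p)+T(q)} .$$

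Finally, $\langle\rho_+,[T(p)+T(q)]\rho_+\rangle=4\tau$ and $\|\theta\rho_+\|\le1/\sqrt2$. Substitution in Eq. (9) gives Eq. (6). ∎

**Proof of Theorem 2.** Consider $\gamma H_\epsilon+(1-\gamma)(p^2+r^2)$ for $0\le\gamma\le1$. These operators have a common domain, and their ordered eigenvalues are continuous in $\gamma$. The regularity argument and Lemmas 1 and 2 apply to each of them without change.

Each potential is $\epsilon r^2$ plus a function covered by Lemma 2, so $Q\ge Q[\epsilon r^2]=4\epsilon>0$. Since also $G>0$, Lemma 1 excludes $\omega=0$. No level of the wave $l$ can therefore meet a level of the wave $l+1$.

At $\gamma=0$ the levels are $4n+2l+3$. By continuity,

$$M_\epsilon(n,l)<M_\epsilon(n,l+1)<M_\epsilon(n+1,l).$$

Now let $\epsilon\to0$. ∎

**Proof of Theorem 1.** Take for $u$ and $v$ the states $(n+1,l)$ and $(n,l+1)$ of $H_\epsilon$. By the preceding proof, $\omega>0$. Put

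$$\bar E=\tfrac12(E+E'),\qquad X=\tfrac12\sigma_-(\langle R\rangle_u+\langle R\rangle_v).$$

The function $V-\sigma_-r$ is nonnegative, nondecreasing and convex in $\ln r$. Since $\int h(t)e^{\epsilon t}dt\ge1$, the same is true of $V_\epsilon-\sigma_-R$. Lemma 2 gives

$$Q[V_\epsilon]\ge\sigma_-Q[R]\ge\sigma_-^2/X .$$

From $V_\epsilon\ge\sigma_-R$ we get $X+\tau\le\bar E$, and hence $X\tau\le\bar E^2/4$. In either state the virial theorem gives

$$\sigma_-\langle R-\epsilon\rangle\le\langle rV_\epsilon'\rangle=\langle pT_\epsilon'\rangle\le\langle T_\epsilon\rangle+\epsilon\langle p^2\rangle .$$

By Eq. (3), $X\le\tau+o(1)$, so $X\le\bar E/2+o(1)$.

Also $|F|\le e^\epsilon\sigma_++\epsilon|x+y|$, so Eq. (3) gives $\|F\rho_-\|\le\sqrt2\,\sigma_++o(1)$. Multiplying Eq. (6) by $X$ yields

$$\sigma_-^2\le\tfrac18(\omega\bar E)^2+\sigma_+\,\omega\bar E+o(1).$$

As $\epsilon\to0$, the quantity $2\omega\bar E=E^2-E'^2$ tends to $\Delta=\mu^2(n,l)-\beta^2(n,l)\ge0$. Therefore $\Delta^2+16\sigma_+\Delta\ge32\sigma_-^2$, which is Eq. (2). ∎

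**Proof of Theorem 3.** Choose a radius $r_0$. By changing the unit of length, and rescaling and shifting $V$, we may assume $r_0=1$, $V'(1)=1$ and $V(1)=-1$. Let $\nu=l+\frac12$ and $\lambda=2\nu$. For $j=0,1$, denote by $\mathcal E(n,j)$ the levels of $H/2=|p|+\nu V$ in the wave $l+j$.

Put $Y(t)=1+e^tV(e^t)$. Since $r^2V'$ increases strictly, $Y>0$ except at $t=0$. There $Y=Y'=0$ and

$$Y''(0)=\Omega^2\equiv2+V''(1)=1+(rV')'(1)>0 .$$

Moreover, $Y\to1$ as $t\to-\infty$ and $e^{-t}Y\to\infty$ as $t\to\infty$. It follows that $Y\ge c\min(t^2,1)$ for some $c>0$, and that for every $\delta>0$ there is a $C_\delta$ with

$$|e^t-1|\le\delta+C_\delta Y(t). \tag{10}$$

We use the Mellin representation of $|p|$ [13]. For a reduced radial function $\phi(\ln r)$ in the wave $l$, the quadratic form of $|p|$ is $\int S_l(\zeta)|\hat\phi(\zeta)|^2d\zeta$, where $\hat\phi$ is the unitary Fourier transform and

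$$S_l(\zeta)=2\left|\frac{\Gamma\big(\frac{l+2+i\zeta}2\big)}{\Gamma\big(\frac{l+1+i\zeta}2\big)}\right|^2=\sqrt{(l+\tfrac12)^2+\zeta^2}+O(1/l).$$

The estimate is uniform in $\zeta$, because $\Gamma(z+\frac34)/\Gamma(z+\frac14)=z^{1/2}[1+O(|z|^{-2})]$ for $\operatorname{Re}z>0$.

In the variable $y=\sqrt\nu\ln r$, the numbers $\mathcal E(n,j)$ are the min–max values of

$$\frac{\int[S_{l+j}(\sqrt\nu\,\zeta)-\nu]\,|\hat\phi|^2d\zeta+\int\nu Y(y/\sqrt\nu)\,|\phi|^2dy}{\int e^{y/\sqrt\nu}\,|\phi|^2dy}. \tag{11}$$

The two multipliers in the numerator tend to $j+\zeta^2/2$ and $\Omega^2y^2/2$. The first is bounded in modulus by $C(1+\zeta^2)$. Fixed trial spaces in $C_c^\infty(\mathbb R)$ therefore give

$$\limsup_{l\to\infty}\mathcal E(n,j)\le j+\Omega\,(n+\tfrac12). \tag{12}$$

For a lower bound on $\mathcal E(0,1)$, take $\phi_\nu$ of unit $L^2$ norm whose quotient (11) is within $1/\nu$ of the infimum. For $j=1$ and large $\nu$ both multipliers are nonnegative, so the numerator is at least $\nu\langle Y\rangle$. By Eqs. (10) and (12) it is at most $C(1+\langle Y\rangle)$. Hence the numerator is bounded and $\langle Y\rangle\to0$. By Eq. (10), the denominator tends to 1.

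For large $\nu$, each multiplier exceeds any prescribed constant outside a fixed bounded interval. The sequences $\phi_\nu$ and $\hat\phi_\nu$ thus have uniformly small tails, so $\phi_\nu$ is precompact in $L^2$. Fatou's lemma and the ground-state energy of the oscillator give $\liminf\mathcal E(0,1)\ge1+\Omega/2$. Therefore

$$\limsup_{l\to\infty}\,[\mathcal E(1,0)-\mathcal E(0,1)]\le\Omega-1 .$$

If $(rV')'(r_0)<0$, then $\Omega<1$, which proves (a). For $V=r-2$ we have $\Omega=\sqrt2$. By scaling, the levels of $2|p|+\sigma r$ are $\sqrt{2\sigma/\nu}\,(2\nu+\mathcal E)$, with $\mathcal E$ bounded. This proves (b). ∎

As a check, the numerical spectrum published in Table III of Ref. [9] gives $\mu^2(0,l)-\beta^2(0,l)\simeq4.4\,\sigma$ at $l=0$ and $\simeq3.4\,\sigma$ at $l=12$.

**The joint fit.** The bound passes to fitted slopes. Under the hypotheses of Theorem 1, fit $M^2=c+\mu^2n+\beta^2l$ by least squares to finitely many levels. Suppose that the set of levels and the weights $W_{nl}>0$ are symmetric under $n\leftrightarrow l$. Then $n-l$ is orthogonal to $1$ and to $n+l$, so

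$$\mu^2-\beta^2=\frac{\sum_{n>l}W_{nl}\,(n-l)\,[M^2(n,l)-M^2(l,n)]}{\sum_{n>l}W_{nl}\,(n-l)^2}\ \ge\ \Delta_0 ,$$

because each bracket is a sum of $n-l$ differences bounded by Eq. (2).

For arbitrary positive weights, such as the half-width weights of Ref. [3], one can instead fit $M^2=c_{n+l}+(\mu^2-\beta^2)\,n$, with one intercept for each value of $n+l$. The fitted coefficient is then a weighted mean of difference quotients at fixed $n+l$, and is again at least $\Delta_0$.

For illustration, a linear potential with $\sigma=0.18$ GeV$^2$ has $\Delta_0\simeq0.32$ GeV$^2$. With an added constant $V_0=-0.8$ GeV, the bound is still at least $0.20$ GeV$^2$ for $\bar M\ge1.3$ GeV. This is comparable to the difference $0.26$ GeV$^2$ of Ref. [3], and well above the $0.05$ GeV$^2$ of the 85-state linear fit in Ref. [6].

The formula preferred in Ref. [6], $M^2=a(n+l)+d/(l+1)+c$ with $d>0$, gives $\mu^2-\beta^2=d/[(l+1)(l+2)]$. This has the sign of Theorem 2, but it tends to zero at large $l$. It therefore cannot be the spectrum of any Hamiltonian covered by Theorem 1, whatever the quark masses and the additive constant.

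**The kaon sector.** Since $\Delta_0$ does not depend on the quark masses, the same bound holds with one strange quark. Summing Eq. (2) at fixed $n+l=N$ gives

$$M^2(N,0)-M^2(0,N)\ge N\Delta_0 .$$

The central values reported in Ref. [3] have the opposite order. They are $\mu_K^2=1.22(21)$ against $\beta_K^2=1.36(6)$ GeV$^2$ for $K$, and $1.12(21)$ against $1.19(7)$ GeV$^2$ for $K^*$. The errors leave the sign open. If a spin-averaged $S$-wave level $(N,0)$ were established below the level $(0,N)$, it would exclude every Hamiltonian (1) with $rV'$ nondecreasing.

## References

1. A. V. Anisovich, V. V. Anisovich and A. V. Sarantsev, Phys. Rev. D **62** (2000) 051502.
2. S. S. Afonin, Phys. Lett. B **639** (2006) 258.
3. P. Masjuan, E. Ruiz Arriola and W. Broniowski, arXiv:1208.4477; Phys. Rev. D **85** (2012) 094006.
4. D. V. Bugg, arXiv:1209.3481; P. Masjuan, E. Ruiz Arriola and W. Broniowski, arXiv:1305.3493.
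5. S. Afonin and A. Tsymbal, arXiv:2502.19562; S. S. Afonin, arXiv:2607.11583.
6. S. S. Afonin, arXiv:2607.21035.
7. B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B **146** (1984) 363.
8. H. Grosse, A. Martin and J. Stubbe, Phys. Lett. B **255** (1991) 563; H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).
9. P. Bicudo, Phys. Rev. D **76** (2007) 094005, arXiv:hep-ph/0703114.
10. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Commun. Pure Appl. Math. **57** (2004) 987.
11. M. M. Fall, M. Ghimenti, A. M. Micheletti and A. Pistoia, Calc. Var. Partial Differ. Equ. **62** (2023) 233; M. Kwaśnicki, arXiv:2311.00713.
12. C. F. Dunkl, Trans. Amer. Math. Soc. **311** (1989) 167; M. F. E. de Jeu, Invent. Math. **113** (1993) 147; J.-Ph. Anker, arXiv:1611.08213.
13. D. Yafaev, J. Funct. Anal. **168** (1999) 121.
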